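# A short proof of Karighattam's rank one theorem for $y^2=x^3+D$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karighattam determined the ranks of the curves $y^2=x^3\pm D$ for a large class of $D$ such that $\mathbb Q(\sqrt[3]{D})$ has odd class number. We give a short proof from classical facts. The rational point is a Gauss sum of points attached to the cyclic quotients of $y^2=x^3+16$. If it were divisible by 2, Kronecker's limit formula would make an odd power of the fundamental unit a square. The same argument covers two further residue classes modulo 9.

## 1. Introduction

Let $E_D$ be the elliptic curve $y^2=x^3+D$.

**Theorem 1** (Karighattam [K, Theorem 1.1]). *Let $a,b$ be squarefree integers such that $6,a,b$ are pairwise coprime and $|a||b|^{-1}\equiv5$ or $7\pmod 9$. Put $D=a/b$ and $\epsilon=(-1)^{(a-b)/2}$. If $\mathbb Q(\sqrt[3]D)$ has odd class number, then $E_{\epsilon D}(\mathbb Q)$ has rank $1$ and $E_{-\epsilon D}(\mathbb Q)$ has rank $0$.*

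### Previous work

Cassels [C1] showed that the two ranks have sum at most 1, so the problem is to produce a point. The only direct proof I know is the one in [K]. It takes a Heegner point on $X(6)$, finds its conjugates by Shimura reciprocity, and carries it through a chain of twists and isogenies, following Satgé [Sa]. Nontriviality rests on a new norm formula for a modular unit. To prove that formula, [K] computes the divisor of a function on $X(6n)$, where $n=|ab^5|$, and matches it with non-holomorphic Eisenstein series for $\Gamma(3n)$, using Kloosterman sums.

A converse to the Gross–Zagier–Kolyvagin theorem at every prime has been announced by OpenAI (see [N]). Together with 2-descent and the 2-parity theorem, it should also give the rank statements of this paper. That route is far deeper, and we do not use it.

### What is new

We keep Karighattam's idea of detecting the point modulo 2 through the fundamental unit and the class number formula. We use no result of [K]. Three changes shorten the proof.

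1. We build the points from the quotients of one fixed curve whose 3-torsion is rational over $\mathbb Q(\sqrt{-3})$. A one-paragraph Frobenius argument then replaces the modular parametrization, the ring class fields, Shimura reciprocity and the chain of twists.
2. The difference between our $x$-coordinate and that of a 2-torsion point is essentially a quotient of discriminants. Kronecker's first limit formula, of level one, therefore replaces all the analysis of level $6n$.
3. We compare *two* points of order 2. All unknown factors cancel, so no integrality statement or normalizing constant is needed.

The proof gives a more general result. Call an integer $N$ *admissible* if it is prime to 6, $N\not\equiv\pm1\pmod 9$, and $3\nmid v_p(N)$ for every prime $p\mid N$. Let $m$ be the product of the primes dividing $N$. Let $\theta$ be the real cube root of $N$, and let $K=\mathbb Q(\theta)$ have class number $h$ and fundamental unit $u>1$.

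**Theorem 2.** *Let $N\equiv1\pmod4$ be admissible, and suppose that $h$ is odd.*

*(i) If $N^2\equiv1+3m\pmod 9$, then $E_N(\mathbb Q)$ has rank $1$ and $E_{-N}(\mathbb Q)$ has rank $0$.*

*(ii) If $N^2\equiv1-3m\pmod 9$, then $E_{N}(\mathbb Q)$ has rank $0$ and $E_{-N}(\mathbb Q)$ has rank $1$.*

Exactly one of the two congruences holds.

*Part (i) implies Theorem 1.* Take $N=\epsilon ab^5=\epsilon Db^6$. Then $E_{\pm N}\cong E_{\pm\epsilon D}$, $K=\mathbb Q(\sqrt[3]D)$ and $N\equiv\epsilon ab\equiv1\pmod4$. Also $|N|\equiv5$ or $7\pmod9$ and $m=|ab|\equiv|N|\pmod3$. In both cases $N$ is admissible and $N^2\equiv1+3m\pmod 9$. ∎

Part (i) is proved in §§2–6, including a proof of Cassels's bound. Part (ii) is not in [K]. It covers the classes $|a||b|^{-1}\equiv2,4\pmod9$ and is proved in §7.

### Notation and cubic reciprocity

Put $\omega=e^{2\pi i/3}$, $\sqrt{-3}=\omega-\omega^2$, $\mathcal O=\mathbb Z[\omega]$ and $k=\mathbb Q(\omega)$. For squarefree $n\geq1$ let
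$$G_n=(\mathcal O/n\mathcal O)^\times/(\mathbb Z/n\mathbb Z)^\times=\prod_{p\mid n}G_p .$$

Let $\psi(\alpha)=\left(\frac\alpha N\right)_3$ be the cubic Jacobi symbol. It depends only on $\alpha$ modulo $m$ and is trivial on rational integers prime to $m$, so it is a character of $G_m$. It is nontrivial on each factor $G_p$, because $3\nmid v_p(N)$. Cubic reciprocity and its first supplement [IR, Ch. 9] say that, for $\beta$ prime to $m$,
$$\Big(\frac N\beta\Big)_3=\psi(\beta)\quad\text{if }\beta\equiv\pm1\pmod 3,\qquad\qquad\psi(\omega)=\omega^{(N^2-1)/3}.\tag{1}$$
In particular $\psi(\omega)\ne1$, and the congruence in (i) says that $\psi(\omega)=\omega^m$.

## 2. Three identities for points of order 3

For a lattice $\Lambda\subset\mathbb C$, let $\wp$ be its Weierstrass function and $e_0,e_1,e_2$ the values of $\wp$ at the points of order 2. Put $\Delta(\Lambda)=16\prod_{i<j}(e_i-e_j)^2$.

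Call a pair $(S,T)$ of elements of $\frac13\Lambda$ *positive* if the determinant of $(3S,3T)$, with respect to a positively oriented basis of $\Lambda$, is $1$ modulo $3$. For such a pair put
$$X_\Lambda(S,T)=-1-\sqrt{-3}\,\frac{\wp'(S)}{\wp'(T)} .$$
Up to sign this is the parameter of the Hesse pencil, and the following identities are classical in substance.

**Lemma 3.** *Write $X=X_\Lambda(S,T)$. Then:*

*(a) $X_\Lambda(S,T+S)=\omega^{-1}X$;*

*(b) $X^3+1=-27\,\wp'(S)^4/\Delta(\Lambda)$;*

*(c) $(X+1)^8=81\,\Delta(\Lambda+\mathbb ZT)/\Delta(\Lambda+\mathbb ZS)$.*

*Proof.* The statements are invariant under scaling, and $\mathrm{SL}_2(\mathbb Z)\to\mathrm{SL}_2(\mathbb F_3)$ is surjective. So we may take $\Lambda=\mathbb Z+\mathbb Z\tau$, $S=1/3$ and $T=\tau/3$, with $\operatorname{Im}\tau>0$.

Put $q=e^{2\pi i\tau}$, $w=e^{2\pi iz}$ and $\eta(\tau)=q^{1/24}\prod_{n\geq1}(1-q^n)$. We use two standard product formulas [S2, Ch. I, §§5, 6, 8]. The first is $\Delta(\Lambda)=(2\pi)^{12}\eta(\tau)^{24}$. The second is the identity $\wp'(z)=-\sigma(2z)/\sigma(z)^4$, written as
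$$\wp'(z)=(2\pi i)^3\,\frac{w\,\Theta(w^2)}{\Theta(w)^4},\qquad \Theta(w)=(1-w)\prod_{n\ge1}\frac{(1-q^nw)(1-q^n/w)}{(1-q^n)^2}.$$
Taking $w=\omega$ and $w=q^{1/3}$ gives
$$\wp'(S)=\frac{(2\pi i)^3}{3\sqrt{-3}}\frac{\eta(\tau)^9}{\eta(3\tau)^3},\qquad \wp'(T)=(2\pi i)^3\frac{\eta(\tau)^9}{\eta(\tau/3)^3},\qquad X+1=-\frac{\eta(\tau/3)^3}{3\,\eta(3\tau)^3}.$$
This proves (c), since $\Lambda+\mathbb ZT=\mathbb Z+\mathbb Z\frac\tau3$ and $\Lambda+\mathbb ZS=\frac13(\mathbb Z+3\tau\mathbb Z)$.

Jacobi's identity $\eta(\tau)^3=\sum_{n\equiv1\,(4)}nq^{n^2/8}$ gives $\eta(\tau/3)^3=\sum_{n\equiv1\,(4)}nq^{n^2/24}$. The terms with $3\mid n$ sum to $-3\eta(3\tau)^3$, and the others have $n^2\equiv1\pmod{24}$. Hence $X\in q^{-1/3}\mathbb Q[[q]]$. Thus $X(\tau+1)=\omega^{-1}X(\tau)$, which is (a).

Finally, $\prod_{j=0}^2\prod_{n\geq1}(1-\omega^{jn}q^{n/3})=\prod_{n\geq1}(1-q^n)^4/(1-q^{3n})$. So by (a),
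$$X^3+1=\prod_{j=0}^2\big(X(\tau+j)+1\big)=-\frac{\eta(\tau)^{12}}{27\,\eta(3\tau)^{12}}=-\frac{27\,\wp'(S)^4}{\Delta(\Lambda)}.\qquad∎$$

## 3. The point

In §§3–6, $N$ is admissible and $N\equiv1\pmod4$. For $\alpha\in G_m$ put
$$\Lambda_\alpha=\mathcal O+\mathbb Z\frac\alpha m,\qquad S=\frac{m(1-\omega)}3,\qquad T=\frac13 .$$
The determinant of $(3S,3T)$ in the basis $(1,\omega)$ is $m$, and $[\Lambda_\alpha:\mathcal O]=m$. Since $m^2\equiv1\pmod3$, the pair $(S,T)$ is positive for $\Lambda_\alpha$. Since $m$ is odd, the points $U_j=\omega^j/2$, for $j=0,1,2$, are the three points of order 2 of $\mathbb C/\Lambda_\alpha$.

With $\wp=\wp_{\Lambda_\alpha}$ and $e_j=\wp(U_j)$, define
$$X_\alpha=X_{\Lambda_\alpha}(S,T),\qquad Y_\alpha=\frac{3\sqrt{-3}\;\wp'(S)^2}{4(e_0-e_1)(e_1-e_2)(e_2-e_0)} .$$
By Lemma 3(b), $Y_\alpha^2=X_\alpha^3+1$. The Jacobi symbol $\nu(\alpha)=\left(\frac{\alpha\bar\alpha}{|N|}\right)$ is a character $G_m\to\{\pm1\}$. Hence
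$$P_\alpha=\big(\psi(\alpha)\,\theta\,X_\alpha,\ \ \nu(\alpha)\sqrt N\,Y_\alpha\big)$$
is a point of $E_N$.

**Lemma 4.** *The $P_\alpha$ are algebraic, and for each $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/k)$ there is $\varpi\in G_m$ with $\sigma P_\alpha=P_{\varpi\alpha}$ for all $\alpha$. Consequently*
$$Q=\sum_{\alpha\in G_m}P_\alpha\in E_N(k),\qquad F(x)=\prod_{\alpha\in G_m}\big(x-x(P_\alpha)\big)\in k[x].$$

*Proof.* Identify $\mathbb C/\mathcal O$ with the curve $A:y^2=x^3+16$. Its endomorphisms are defined over $k$. So are its points of order 3, namely $(0,\pm4)$ and $(-4\omega^j,\pm4\sqrt{-3})$.

By Chebotarev's theorem, $\sigma$ acts on $k(A[4m],\theta,\sqrt N)$ as a Frobenius element above a prime $\varpi\mathcal O$ of prime norm $p\nmid6m$. Choose the generator so that $\varpi\equiv1\pmod3$. By (1) and quadratic reciprocity,
$$\sigma\theta=\Big(\frac N\varpi\Big)_3\theta=\psi(\varpi)\,\theta,\qquad\sigma\sqrt N=\Big(\frac Np\Big)\sqrt N=\nu(\varpi)\sqrt N .$$

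We recall Deuring's standard argument that $\sigma$ acts on $A[4m]$ as $[\varpi]$. Modulo $\varpi$, the endomorphism $[\varpi]$ has degree $p$ and kills the invariant differential. So it is the Frobenius endomorphism followed by an automorphism $\iota$ [S1, II.2.12]. Both $[\varpi]$ and Frobenius fix the 3-torsion pointwise, so $\iota$ does too. Since $\deg(1-\iota)\le4<9$, we get $\iota=1$. Reduction is injective on $A[4m]$, and the claim follows.

Thus $\sigma$ carries the subgroup $\Lambda_\alpha/\mathcal O$ of $A$ to $\Lambda_{\varpi\alpha}/\mathcal O$, fixes $S$ and $T$, and permutes the $U_j$ cyclically.

The formulas for $X_\alpha$ and $Y_\alpha$ are homogeneous of weight zero. They can therefore be evaluated using any isogeny $\varphi:A\to B$ with kernel $\Lambda_\alpha/\mathcal O$, where $B$ is in short Weierstrass form, by replacing $\wp$ and $\wp'$ with $x\circ\varphi$ and $2y\circ\varphi$. Take $B$ and $\varphi$ over $\overline{\mathbb Q}$. Then $\varphi^\sigma$ has kernel $\Lambda_{\varpi\alpha}/\mathcal O$, so $\sigma X_\alpha=X_{\varpi\alpha}$ and $\sigma Y_\alpha=Y_{\varpi\alpha}$. Hence $\sigma P_\alpha=P_{\varpi\alpha}$. ∎

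## 4. Dedekind's class number formula

The formula of this section goes back to Dedekind [D]. We include its short proof.

For $\beta\in\mathcal O$ prime to $3m$ put $\chi(\beta)=\left(\frac N\beta\right)_3$, and put $\chi(\beta)=0$ for all other $\beta\in\mathcal O$. This depends only on the ideal $\beta\mathcal O$. By (1), $\chi(\beta)=\psi(\omega^{-j}\beta)$ when $\beta\equiv\pm\omega^j\pmod3$. So $\chi$ is the character of $G_{3m}=G_3\times G_m$ given by
$$\chi(\omega^j,\alpha)=\psi(\omega)^{-j}\psi(\alpha).\tag2$$
Its restriction $\chi_p$ to $G_p$ is nontrivial for every $p\mid3m$.

We need two classical facts. First, $K$ has discriminant $-27m^2$, and every prime $p\mid3m$ is totally ramified in $K$. Moreover $\zeta_K(s)=\zeta(s)L(s,\chi)$, where $L(s,\chi)=\frac16\sum_{0\neq z\in\mathcal O}\chi(z)|z|^{-2s}$ (see [D]). The analytic class number formula therefore reads
$$L(1,\chi)=\frac{2\pi h\log u}{3\sqrt3\,m}.\tag3$$

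Second, Kronecker's first limit formula [L, Ch. 20, §4] states that for a lattice $M\subset\mathbb C$ of covolume $V$,
$$Z_M(s):=\sum_{0\ne z\in M}|z|^{-2s}=\frac\pi V\Big(\frac1{s-1}+C(V)-\frac16\log|\Delta(M)|\Big)+O(s-1),\tag4$$
where $C(V)$ depends only on $V$.

For $\beta\in G_{3m}$ and a cube root of unity $\rho$, put
$$M_\beta=\mathbb Z\beta+3m\mathcal O,\qquad \Pi_\rho=\prod_{\chi(\beta)=\rho}|\Delta(M_\beta)| .$$

**Lemma 5.** $\Pi_\omega/\Pi_1=u^{36h}$.

*Proof.* For $z\in\mathcal O$, the Chinese remainder theorem gives
$$\sum_{\beta:\ z\in M_\beta}\chi(\beta)=\prod_{p\mid3m}\ \sum_{\substack{\beta\in G_p\\ z\in\mathbb Z\beta+p\mathcal O}}\chi_p(\beta)=\chi(z).$$
Indeed, the inner sum is $\chi_p(z)$ if $z$ is prime to $p$. It is $\sum_{G_p}\chi_p=0$ if $p\mid z$, and it is empty otherwise. Hence
$$\sum_\beta\chi(\beta)Z_{M_\beta}(s)=6L(s,\chi).$$
Every $M_\beta$ has covolume $3\sqrt3\,m/2$, and $\sum_\beta\chi(\beta)=0$. Letting $s\to1$ and using (3) and (4), we obtain
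$$\log\Pi_1+\omega\log\Pi_\omega+\omega^2\log\Pi_{\omega^2}=-36h\log u .$$
The imaginary part gives $\Pi_\omega=\Pi_{\omega^2}$, and the real part then gives the lemma. ∎

## 5. The point is not divisible by 2

In this section assume that $N^2\equiv1+3m\pmod9$, that is, $\psi(\omega)=\omega^m$.

**Proposition 6.** *The numbers $F(-\theta)$ and $F(-\omega\theta)$ are nonzero, and*
$$\left|\frac{F(-\omega\theta)}{F(-\theta)}\right|^2=u^{9h}.$$

*Proof.* Fix a cube root of unity $\rho$. For each $\alpha\in G_m$ there is exactly one $\beta=(\omega^j,\alpha)\in G_{3m}$ with $\chi(\beta)=\rho$. By (2), it is determined by $\psi(\alpha)=\rho\,\omega^{mj}$.

We have $\omega^jT\equiv T-jmS\pmod{\mathcal O}$, so Lemma 3(a) gives $X_{\Lambda_\alpha}(S,\omega^jT)=\omega^{mj}X_\alpha$. Therefore
$$x(P_\alpha)+\rho\theta=\rho\theta\,\big(X_{\Lambda_\alpha}(S,\omega^jT)+1\big).$$
Moreover $\Lambda_\alpha+\mathbb Z\omega^jT=\frac1{3m}M_\beta$. By Lemma 3(c),
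$$|x(P_\alpha)+\rho\theta|^8=C_\alpha\,|\Delta(M_\beta)|,$$
where $C_\alpha>0$ does not depend on $\rho$. Multiplying over $\alpha$ gives $|F(-\rho\theta)|^8=\Pi_\rho\prod_\alpha C_\alpha$. Now apply Lemma 5. ∎

**Proposition 7.** *If $h$ is odd, then $Q\notin2E_N(k)$, and $E_N(\mathbb Q)$ has positive rank.*

*Proof.* Suppose that $Q=2R$ with $R\in E_N(k)$. The divisor
$$\sum_\alpha(P_\alpha)+2(-R)-(|G_m|+2)(\infty)$$
has degree zero and sum zero, and it is defined over $k$ by Lemma 4. So it is the divisor of a function defined over $k$. This function has no pole away from $\infty$, so it is given by a polynomial $g\in k[x,y]$.

Put $H(x)=x-x(R)$, or $H=1$ if $R=\infty$. Comparing divisors on $E_N$ gives
$$g(x,y)\,g(x,-y)=\lambda\,F(x)H(x)^2$$
for a constant $\lambda\ne0$. Evaluate this at the points $(-\omega\theta,0)$ and $(-\theta,0)$. At each of them the left side is a square in $k(\theta)$, and $H$ is nonzero because $\theta\notin k$. Dividing, we find
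$$F(-\omega\theta)/F(-\theta)=w^2\qquad\text{for some }w\in k(\theta).$$
By Proposition 6, $u^{9h}=(w\bar w)^2$, and $w\bar w\in k(\theta)\cap\mathbb R=K$. As $9h$ is odd, the fundamental unit is a square in $K$. This is absurd, so $Q\notin2E_N(k)$.

Write $[\omega](x,y)=(\omega x,y)$. The points
$$Q_1=Q+\bar Q,\qquad Q_2=[\omega]Q+[\omega^2]\bar Q$$
lie in $E_N(\mathbb Q)$, and $Q_2-[\omega^2]Q_1=[\sqrt{-3}]Q$. If both lay in $2E_N(\mathbb Q)$, then $3Q$, and hence $Q$, would lie in $2E_N(k)$. So one of them is not in $2E_N(\mathbb Q)$. That point has infinite order: $E_N(\mathbb Q)$ has no point of order 2, so all its torsion points are divisible by 2. ∎

Once the rank is known to be 1, this point is an odd multiple of a generator modulo torsion. This is the property proved for the Heegner point in [K, Theorem 1.2].

**Example** (not used in the proof). For $N=5$, numerical evaluation gives $F=(x^2-10x-20)^3$. The points $(5\pm3\sqrt5,\,20\pm9\sqrt5)$ lie on the line $y=3x+5$, which meets $E_5$ again at $(-1,2)$. Here $h=1$ and $u^{-1}=1-4\theta+2\theta^2$. Thus $F(-\theta)=25u^{-3}$ and $|F(-\omega\theta)|=25u^{3/2}$, in agreement with Proposition 6.

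## 6. The upper bound

**Lemma 8** (Cassels [C1]). *If $h$ is odd, then $\operatorname{rank}E_N(\mathbb Q)+\operatorname{rank}E_{-N}(\mathbb Q)\le1$.*

*Proof.* Let $\delta=\pm1$. The usual 2-descent map $(x,y)\mapsto\xi=x+\delta\theta$ induces an injective homomorphism $E_{\delta N}(\mathbb Q)/2E_{\delta N}(\mathbb Q)\to K^\times/K^{\times2}$ [C2, §15]. The element $\xi$ has norm $y^2>0$, so $\xi>0$. It has even valuation at every prime $\mathfrak p$ of $K$:

- If $\mathfrak p$ lies over $p\mid3m$, then $p$ is totally ramified and $v_{\mathfrak p}(\xi)=v_p(y^2)$.
- If $v_{\mathfrak p}(\xi)<0$, then $3v_{\mathfrak p}(\xi)=3v_{\mathfrak p}(x)=2v_{\mathfrak p}(y)$.
- If $\mathfrak p\nmid3m$ and $v_{\mathfrak p}(\xi)>0$, then $y^2/\xi=x^2-\delta\theta x+\theta^2\equiv3\theta^2\pmod{\mathfrak p}$ is a unit at $\mathfrak p$.

Since $h$ is odd, $\xi$ is a square or $u$ times a square. So each of the two ranks is at most 1.

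Suppose that both ranks equal 1. Then for each $\delta$ there is a point $(r/t^2,s/t^3)$ on $E_{\delta N}$, with $r,s,t\in\mathbb Z$ and $\gcd(r,t)=1$, such that $r+\delta\theta t^2\in uK^{\times2}$.

We have $K\otimes\mathbb Q_2=\mathbb Q_2\times\mathbb Q_2(\omega)$, with $\theta\mapsto(\theta_0,\omega\theta_0)$ and $\theta_0\equiv N\equiv1\pmod4$. Work modulo 4 in the second factor, where the squares of units are $1,\omega,\omega^2$. The congruence $s^2\equiv r^3+\delta t^6\pmod4$ leaves three cases:

- $t$ is even. Then $r\equiv1$, so $r+\delta\theta t^2\equiv1$.
- $t$ and $r$ are odd. Then $r\equiv-\delta$, so $r+\delta\theta t^2\equiv\delta(\omega-1)$.
- $t$ is odd and $r$ is even. Then $\delta=1$, and $r+\theta t^2$ is congruent to $\omega$ or to $2+\omega=\omega^2(\omega-1)$.

All these are units. Hence, up to a power of $\omega$, $u$ is congruent to $1$ or to $\delta(\omega-1)$. This holds for both signs $\delta$, and $-1$ is not a power of $\omega$ modulo 4. So $u$ is congruent to a power of $\omega$ in the second factor. As $u$ has norm 1, it is then congruent to 1 modulo 4 in the first factor.

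Thus $u$ is a positive unit that is a square modulo 4. The quadratic extension $K(\sqrt u)/K$ is therefore unramified at every place. By class field theory $h$ is even, a contradiction. ∎

Proposition 7 and Lemma 8 prove Theorem 2(i), and with it **Theorem 1**.

## 7. Proof of Theorem 2(ii)

This section is not needed for Theorem 1. Replace $N$ by $-N$, which does not change $K$, $\psi$ or $\chi$, and put $c=2m$. Now $N\equiv3\pmod4$, and the hypothesis of (ii) says that $\psi(\omega)=\omega^c$. By Lemma 8 it suffices to show that $E_N(\mathbb Q)$ has positive rank.

Repeat §§3–5 with
$$\alpha\in G_c,\quad\Lambda_\alpha=\mathcal O+\mathbb Z\frac\alpha c,\quad S=\frac{c(1-\omega)}3,\qquad\beta\in G_{3c},\quad M_\beta=\mathbb Z\beta+3c\,\mathcal O,$$
taking $\psi$ and $\chi$ to be trivial on the new factor $G_2$. Only two steps change.

*The definition of $P_\alpha$.* Choose a representative $\alpha\in\mathcal O$ prime to $c$. Then $(\alpha/2,\omega\alpha)$ is a basis of $\Lambda_\alpha\otimes\mathbb Z_2$, so the points of order 2 of $\mathbb C/\Lambda_\alpha$ are
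$$U_0=\alpha/4,\qquad U_1=\omega\alpha/2,\qquad U_2=(1+2\omega)\alpha/4 .$$
Use these to define $Y_\alpha$, and take
$$\nu(\alpha)=\Big(\frac N{\alpha\bar\alpha}\Big)=(-1)^{(\alpha\bar\alpha-1)/2}\Big(\frac{\alpha\bar\alpha}{|N|}\Big).$$

Any other representative of the same class is congruent to $\pm\alpha$ or $\pm(1+2\omega)\alpha$ modulo 4. In the first case nothing changes. In the second, $U_0$ and $U_2$ are exchanged and $\alpha\bar\alpha$ is multiplied by 3 modulo 4, so both $Y_\alpha$ and $\nu(\alpha)$ change sign. Hence $P_\alpha$ depends only on the class of $\alpha$ in $G_c$.

In the proof of Lemma 4, $\sigma$ now carries the points $U_j\in A[4m]$ attached to $\alpha$ to those attached to $\varpi\alpha$, and still $\sigma\sqrt N=\nu(\varpi)\sqrt N$. So again $\sigma P_\alpha=P_{\varpi\alpha}$.

*The count in Lemma 5.* The product acquires a factor at $p=2$, namely the number of $\beta\in G_2$ with $z\in\mathbb Z\beta+2\mathcal O$. This is 3 if $2\mid z$ and 1 otherwise. The character of $G_{3m}$ defining $L(s,\chi)$ has $\chi(2)=1$, so
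$$\sum_{\beta\in G_{3c}}\chi(\beta)Z_{M_\beta}(s)=6\,(1+2\cdot4^{-s})\,L(s,\chi).$$
The new factor equals $3/2$ at $s=1$, and the covolume of $M_\beta$ has doubled. Hence $\Pi_\omega/\Pi_1=u^{108h}$.

Proposition 6 therefore holds with $u^{27h}$ in place of $u^{9h}$. This exponent is odd, so the proof of Proposition 7 applies unchanged. ∎

## References

[C1] J. W. S. Cassels, *The rational solutions of the Diophantine equation $Y^2=X^3-D$*, Acta Math. **82** (1950), 243–273.

[C2] J. W. S. Cassels, *Lectures on Elliptic Curves*, LMS Student Texts 24, Cambridge University Press, 1991.

[D] R. Dedekind, *Über die Anzahl der Idealklassen in reinen kubischen Zahlkörpern*, J. reine angew. Math. **121** (1900), 40–123.

[IR] K. Ireland and M. Rosen, *A Classical Introduction to Modern Number Theory*, 2nd ed., Springer, 1990.

[K] A. V. Karighattam, *Heegner point constructions and fundamental units in cubic fields*, arXiv:2407.12834 (2024).

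[L] S. Lang, *Elliptic Functions*, 2nd ed., Springer, 1987.

[N] *Notes on the $p$-converse to the Gross–Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI*, arXiv:2612.09147 (2026).

[Sa] P. Satgé, *Un analogue du calcul de Heegner*, Invent. Math. **87** (1987), 425–439.

[S1] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Springer, 2009.

[S2] J. H. Silverman, *Advanced Topics in the Arithmetic of Elliptic Curves*, Springer, 1994.
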